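\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Zh}{\mathbb{Z}[\tfrac12]}

\title[Fixed point components in positive curvature]{Integral cohomology of torus fixed point components in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fixed point components of isometric actions of a torus of rank five on closed, simply connected, even-dimensional manifolds of positive curvature. We show that every component of positive dimension is homeomorphic to a sphere, or has the $\Zh$-cohomology ring and the rational Pontryagin classes of a complex or quaternionic projective space. If the component has odd Euler characteristic, there is no need to invert $2$. For actions of rank thirteen with connected isotropy groups, we also determine the $\Zh$-cohomology ring of the ambient manifold.
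\end{abstract}

\maketitle

\section*{Introduction and motivation}

Let $M$ be a closed, simply connected Riemannian manifold of even dimension and positive sectional curvature, and let a torus act on $M$ effectively by isometries. The fixed point set is not empty, and its components are again simply connected and positively curved. Many classification results in positive curvature begin by identifying these components. When the rank of the torus grows linearly with the dimension, Wilking \cite{wi} obtained in this way conclusions about the integral cohomology and the homotopy type of $M$.

\smallskip

It is a more recent discovery that a torus of \emph{bounded} rank already controls its fixed point components. Kennard, Wiemeler and Wilking \cite{kww} proved that, in rank five, every component has the rational cohomology ring of a sphere, of $\CP^m$ or of $\HP^m$. Nienhaus \cite{ni} lowered the rank to four. Nienhaus and Wulle \cite{nw} then used equivariant localization to analyze the components in rank three, and deduced that $\chi(M)>0$ in that case.

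\smallskip

It is natural to ask whether this classification holds with integer coefficients. The only result of this kind known to us concerns spheres: in rank five, a component that is a rational sphere is homeomorphic to a sphere \cite[Section 3.3]{kww}. For projective components the methods of \cite{kww,ni} leave both the torsion and the integral ring structure undetermined. Indeed, Steenrod operations only show that a minimal period of the cohomology modulo $p$ divides $2(p-1)p^i$ for some $i$, and one passes to rational coefficients in order to compare different primes \cite{ke,ni}.

\smallskip

The purpose of this article is to answer the question at every odd prime. We show that, in rank five, a component $F$ of positive dimension which is not homeomorphic to a sphere has the $\Zh$-cohomology ring and the rational Pontryagin classes of $\CP^m$ or $\HP^m$. If $m$ is even, we answer the question completely: $F$ is homotopy equivalent to $\CP^m$, or has the integral cohomology ring of $\HP^m$ (Theorem \ref{main.thm}). We also lower the rank in the sphere theorem of \cite{kww} from five to three (Theorem \ref{sphere.thm}). We do \emph{not} settle the question at the prime $2$ when $m$ is odd, and we do not treat odd-dimensional manifolds.

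\smallskip

The proof has two steps. First we place $F$ in a submanifold carrying an action of a two-torus, and compute the neighbouring fixed point components and their weights. This yields a map to $F$ from a complex projective space of the same dimension, whose degree can be read off from a semifree circle action with two fixed point components. Then we show that no odd prime divides this degree, by comparing Adams operations with Poincar\'e duality in $K$-theory. The second step makes no use of curvature.

\smallskip

The paper is organized as follows. Section 1 collects the tools from positive curvature and equivariant cohomology. In Section 2 we compute the fixed point data. Subsection 3.1 contains the $K$-theoretic argument, and Subsection 3.2 our main results. In Section 4 we apply them to actions with connected isotropy groups. For rank thirteen, we refine the rational classification of \cite{kww2} to a statement about the homeomorphism type or the $\Zh$-cohomology ring of $M$ itself (Theorem \ref{global.thm}).

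\subsection*{Notation and Conventions}
We call a Riemannian manifold \emph{admissible} if it is closed, simply connected, even-dimensional and of positive sectional curvature. Points are allowed. Actions on admissible manifolds are isometric. Cohomology has rational coefficients unless others are indicated.

Characters of a torus $T$ are written additively and regarded as elements of $H^2(BT;\Z)$. For a circle $S$ we write $H^*(BS)=\Q[t]$, and $\Z_k\subset S$ is the subgroup of order $k$. The Borel construction of an $S$-space $A$ is $A_{hS}$. The \emph{value} of an equivariant class on a fixed point component is its restriction to a point of that component. An inclusion is \emph{$c$-connected} if the relative homotopy groups vanish in degrees $\le c$. Restriction in cohomology is then bijective in degrees $<c$ and injective in degree $c$.

\section{Preliminaries}

\subsection{Positive curvature}

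\begin{thm}[{\cite{fr}, \cite[Theorem 2.1]{wi}}]\label{conn.thm}
Let $N_1,N_2$ be closed, connected, totally geodesic submanifolds of an admissible $n$-manifold $M$, of codimensions $k_1\le k_2$.
\begin{enumerate}[(a)]
\item If $k_1+k_2\le n$, then $N_1$ and $N_2$ intersect.
\item In that case $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected. In particular, $N_1\cap N_2$ is connected if $k_1+k_2<n$.
\item The inclusion $N_1\to M$ is $(n-2k_1+1)$-connected. \qed
\end{enumerate}
\end{thm}

Part (a) is Frankel's theorem, and parts (b) and (c) form Wilking's connectedness lemma.

\begin{thm}[{\cite[Theorems 1.7, 1.8 and A]{kww}}]\label{kww.thm}
Let a torus $T$ act on an admissible manifold $M$.
\begin{enumerate}[(a)]
\item {\rm (Berger)} The set $M^T$ is not empty.
\item For a closed subgroup $H\subset T$, each component of $M^H$ is $T$-invariant, totally geodesic, orientable and of even codimension. By Synge's theorem it is admissible.
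\item If $T$ has rank five and acts effectively, then each component of $M^T$ has the rational cohomology ring of a sphere or of a complex or quaternionic projective space. \qed
\end{enumerate}
\end{thm}

An action of a torus of rank $l$ is called \emph{split} at a fixed point component $F$ if the weights normal to $F$ are $\pm x_1,\dots,\pm x_l$, each with positive multiplicity, where $x_1,\dots,x_l$ is a basis of the character group. The next statement is the corollary to the $S^1$-splitting theorem in the introduction of \cite{kww}, applied to an isotropy representation.

\begin{thm}[\cite{kww}]\label{split.thm}
Let a torus $T$ of rank $2l-1$ act effectively on an admissible manifold $M$, and let $F$ be a component of $M^T$. There is a closed subgroup $H\subset T$ such that $T/H$ has rank $l$, and its action on the component of $M^H$ containing $F$ is split at $F$. \qed
\end{thm}

\subsection{Equivariant cohomology}
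We use the following standard facts about smooth torus actions; see \cite{ap,br}. For a closed $T$-manifold $A$ one has $\chi(A)=\chi(A^T)$, and $H^*_T(A)\to H^*_T(A^T)$ becomes bijective over the fraction field of $H^*(BT)$. If $A$ is oriented, then $\int_A\omega$ is the sum, over the components $W$ of $A^T$, of the integrals of $\omega|_W$ divided by the equivariant Euler class of the normal bundle. For a circle $S$, the kernel of $H^*_S(A;\Fp)\to H^*_S(A^{\Z_p};\Fp)$ is killed by a power of $t$.

We also use Smith theory, for an invariant pair $(N,N')$ of finite equivariant homotopy type. If $H_*(N,N';\Z)=0$, then the pair of fixed point sets of a subtorus is rationally acyclic, and the pair of fixed point sets of a subgroup of prime order $p$ is $\Fp$-acyclic.

\subsection{Transverse triples}

\begin{dfn}
A \emph{transverse triple} $(N;A,B)$ for a circle $S$ consists of an admissible $S$-manifold $N$, a component $B\ne N$ of $N^S$, and an invariant, admissible, totally geodesic submanifold $A$, subject to the following conditions. The circle acts freely on the unit normal bundle of $B$; the manifolds $A$ and $B$ meet transversally along a component $F$ of $A\cap B$, of dimension $f\ge4$; and $\dim A\le \dim B$.
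\end{dfn}

Fix such a triple, and put $a=\dim A-f=\dim N-\dim B$. By Theorem \ref{conn.thm} we have $F=A\cap B$, and $\iota:F\to A$ is $f$-connected. Hence so is $F\times BS\to A_{hS}$. Thus, with any coefficients, each $\alpha\in H^i(F)$ with $i<f$ has a unique \emph{lift} $\tilde\alpha\in H^i_S(A)$ restricting to $\alpha\otimes1$. Note that $F$ is a component of $A^\Gamma$ for every nontrivial closed subgroup $\Gamma\subset S$.

\begin{lem}\label{other.lem}
Let $(\Bbbk,\Gamma)$ be $(\Q,S)$ or $(\Fp,\Z_p)$. If $0<i<f$ and $0\neq\alpha\in H^i(F;\Bbbk)$, then $\tilde\alpha$ has nonzero restriction to $A^\Gamma\setminus F$.
\end{lem}

\begin{proof}
Choose $\beta$ with $\int_F\alpha\beta=1$. The equivariant Euler class of $F$ in $A$ equals $t^{a/2}$ modulo classes of positive degree on $F$. So
$$\omega=t^{a/2}\tilde\alpha\tilde\beta-\iota_!(\alpha\beta)$$
restricts to zero on $F$. If the assertion fails, then $\omega$ restricts to zero on $A^\Gamma$, and is therefore killed by a power of $t$. But $\int_A\tilde\alpha\tilde\beta=0$ because $f<\dim A$, so $\int_A\omega=-1$. This is a contradiction.
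\end{proof}

The next proposition belongs to the circle of rational periodicity theorems of \cite{ke,ni,nw}. We include a proof of the precise form that we need.

\begin{prop}\label{per.prop}
There is a class $\gamma\in H^4(F)$ such that multiplication by $\gamma$ is injective on $H^i(F)$ for $0<i\le f-4$. Moreover, if $\gamma=0$, then $A^S=F$.
\end{prop}

\begin{proof}
Let $\nu$ be the normal bundle of $A$ in $N$, and let $\pi\in H^4_S(A)$ be its first equivariant Pontryagin class. The circle acts trivially on $\nu|_F$, so $\pi|_F=\gamma\otimes 1$ with $\gamma\in H^4(F)$.

Let $W\ne F$ be a component of $A^S$. The component of $N^S$ containing $W$ is disjoint from $B$. By Frankel's theorem its dimension is less than $a$, hence less than the rank of $\nu$. So the weights $j_1,j_2,\dots$ of $\nu$ along $W$ are not all zero. The value of $\pi$ on $W$ is $(\sum j_i^2)t^2\neq 0$, and $\pi|_W$ is not a zero divisor in $H^*(W)[t]$.

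If $\gamma=0$, then $\pi=0$, so no such $W$ exists. If $\alpha\in H^i(F)$ with $0<i\le f-4$ and $\gamma\alpha=0$, then $\pi\tilde\alpha=0$, because restriction to $F$ is injective in degrees $\le f$. Hence $\tilde\alpha$ vanishes on every $W$, and $\alpha=0$ by Lemma \ref{other.lem}.
\end{proof}

\section{Fixed point data around a projective component}

Throughout this section, $F$ is a fixed point component of an effective action of a torus of rank five on an admissible manifold. We assume that
$$H^*(F)=\Q[g_0]/(g_0^{m+1}),\qquad \deg g_0=d\in\{2,4\},\qquad m\ge2,$$
and put $f=dm$.

\subsection{The ambient submanifolds}
By Theorem \ref{split.thm}, $F$ lies in an admissible manifold $Q$ with an action of a three-torus that is split at $F$. Let $x,y,z$ be the weights, and let $a\le b\le c$ be the real dimensions of their weight spaces. For $I\subset\{x,y,z\}$, let $Q_I\supset F$ be the fixed point component of the common kernel of the weights in $I$. We set
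$$A=Q_x,\qquad B=Q_y,\qquad P=Q_{xy}.$$
These manifolds have dimensions $f+a$, $f+b$ and $f+a+b$. From now on, $T$ denotes the two-torus with character basis $x,y$, acting on $P$. We put $S=\ker y\subset T$ and $t=x|_S$. Then $(P;A,B)$ is a transverse triple for $S$.

\begin{prop}\label{compl.prop}
The inclusions $F\to A$ and $F\to B$ are $f$-connected, $A\to P$ is $(f+a)$-connected, and $B\to P$ is $(f+b)$-connected. Moreover, the inclusions
$$B\setminus F\to P\setminus A\qquad\text{and}\qquad A\setminus F\to P\setminus B$$
induce isomorphisms in integral homology.
\end{prop}

\begin{proof}
For the first assertion, apply Theorem \ref{conn.thm}(b) to $B\cap A$ in $P$, to $Q_z\cap B$ in $Q_{yz}$, and to $Q_{xz}\cap P$ and $Q_{yz}\cap P$ in $Q$.

By Lefschetz duality, the groups $H_i(P\setminus A;\Z)\cong H^{f+a+b-i}(P,A;\Z)$ and $H_i(B\setminus F;\Z)\cong H^{f+b-i}(B,F;\Z)$ vanish for $i\ge b$. By transversality and the Thom isomorphism, the map $H_i(B,B\setminus F;\Z)\to H_i(P,P\setminus A;\Z)$ identifies with $H_{i-b}(F;\Z)\to H_{i-b}(A;\Z)$. This map and $H_i(B;\Z)\to H_i(P;\Z)$ are bijective for $i\le b$. The five lemma now settles the degrees $i<b$. The same argument applies with $A$ and $B$ exchanged.
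\end{proof}

Since $F\to P$ is $f$-connected and $d<f$, there is a unique class $g\in H^d_T(P)$ restricting to $g_0\otimes1$. By the corresponding uniqueness on $A$, the class $g|_A$ is pulled back from $H^d_{T/\ker x}(A)$. So its value on a $T$-fixed component in $A$ is a multiple of $x^{d/2}$. The same holds for $B$ and $y$.

\begin{prop}\label{ratl.prop}
The rings $H^*(P)$, $H^*(A)$ and $H^*(B)$ are generated by the image of $g$.
\end{prop}

\begin{proof}
The triple $(Q;P,Q_{yz})$ is transverse for the circle on which $y$ and $z$ vanish, and $P\cap Q_{yz}=B$. Let $\gamma\in H^4(B)$ be given by Proposition \ref{per.prop}. In degrees $\le4$ the ring $H^*(B)$ is spanned by powers of $g$, since it injects into $H^*(F)$ there. We have $d\le\dim B-4$, so $\gamma g\ne0$. Hence $\gamma$ is a nonzero multiple of $g^{4/d}$. Thus $\gamma:H^i(B)\to H^{i+4}(B)$ is injective for $0\le i\le \dim B-4$. By Poincar\'e duality it is also surjective, and the claim for $B$ follows.

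Consequently $H^*(P)$ is spanned by powers of $g$ in degrees below $\dim B$, and $\dim B>\frac12\dim P$. The Poincar\'e dual $\theta\in H^a(P)$ of $B$ satisfies $\theta g^{\dim B/d}\neq0$. So $\theta$ is a nonzero multiple of a power of $g$, and a power of $g$ spans the top cohomology of $P$. Poincar\'e duality gives the claim for $P$. It follows for $A$, because $A\to P$ is $(\dim A)$-connected and $d$ divides $\dim A$.
\end{proof}

The following observation is classical in the study of actions on cohomology projective spaces, cf.\ \cite{br,hs}.

\begin{lem}\label{sep.lem}
Let $K\subset T$ be a nontrivial subtorus. The values of $g$ in $H^d(BK)$ on distinct components of $P^K$ are distinct. For each component $W$, the class $g|_W$ generates $H^*(W)$ after extension of scalars to the fraction field of $H^*(BK)$. In particular, $W$ is a point or $H^*(W)$ is generated by one class of even degree $\le d$.
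\end{lem}

\begin{proof}
By the Leray--Hirsch theorem, $g$ generates $H^*_K(P)$ over $H^*(BK)$. By localization it generates the product of the local algebras $H^*(W)$ over the fraction field. Reducing modulo the nilradical gives the first assertion. Reducing each factor modulo the square of its maximal ideal gives the last one.
\end{proof}

\subsection{Fixed point components}
By Proposition \ref{compl.prop} and Smith theory, every component of $P^T$ lies in $A\cup B$.

\begin{lem}\label{normal.lem}
Let $X\ne F$ be a component of $A^T$. Up to sign, every weight normal to $A$ along $X$ is $y-x$ or $y+x$. If $K$ is the kernel of such a weight, then the component of $P^K$ through $X$ contains a component $Y\neq F$ of $B^T$. The same holds with $A$ and $B$ exchanged.
\end{lem}

\begin{proof}
The representation of $\ker x$ normal to $A$ is constant along $A$. So, up to sign, the weight is $y+jx$ with $j\in\Z$. Let $C$ be the component of $P^K$ through $X$. It is not contained in $A$. By Proposition \ref{compl.prop} and Smith theory, every component of $(P\setminus A)^K$ meets $B\setminus F$, hence so does $C$. If $j=0$, this forces $C=B$, which is impossible since $X\cap B=\emptyset$.

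So $j\ne0$, and $K$ and $\ker y$ generate $T$. Thus $C$ contains a component $Y\ne F$ of $B^T$. A weight of $C$ normal to $Y$ is a nonzero integer multiple of $y+jx$. It is not a multiple of $y$, so it is normal to $B$, and has the form $\pm(x+j'y)$. Therefore $j=\pm1$.
\end{proof}

Put $K=\ker(y-x)$ and $K^-=\ker(y+x)$.

\begin{prop}\label{data.prop}
After rescaling $g_0$, and replacing $y$ by $-y$ if necessary, the following hold.
\begin{enumerate}[(a)]
\item There are components $X\subset A$ and $Y\subset B$ of $P^T$ on which $g$ has the values $x^{d/2}$ and $y^{d/2}$. If $d=4$, then $P^T=F\sqcup X\sqcup Y$. If $d=2$, there are at most two further components, $X_-\subset A$ and $Y_-\subset B$, with values $-x$ and $-y$.
\item Let $C$ be the component of $P^K$ through $X$. The circle $T/K$ acts semifreely on $C$, with fixed point set $X\sqcup Y$. With $r=\chi(X)$ and $s=\chi(Y)$,
$$\dim X=2r-2,\qquad \dim Y=2s-2,\qquad \dim C=2(r+s-1).$$
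If $d=4$, then $r=a/4$ and $s=b/4$, and the component $C^-$ of $P^{K^-}$ through $X$ has the same dimension and fixed point set as $C$.
\item There are classes $h\in H^2_{T/K}(C)$, $\xi\in H^2(X)$ and $\eta\in H^2(Y)$ such that
$$h|_X=\xi,\quad h|_Y=\eta+(y-x),\quad H^*(X)=\Q[\xi]/(\xi^r),\quad H^*(Y)=\Q[\eta]/(\eta^s).$$
Moreover $g|_X=x+\xi$ if $d=2$, and $g|_X\in x^2+2x\xi+H^4(X)$ if $d=4$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\chi(A)-\chi(F)=a/d>0$, there is a component $X\ne F$ of $A^T$. Its value is nonzero by Lemma \ref{sep.lem}, and we rescale it to $x^{d/2}$. We choose the sign of $y$ so that $y-x$ is a weight along $X$. Lemma \ref{normal.lem} provides $Y\subset C\cap B$. The values on $X$ and $Y$ agree after restriction to $K$, so the latter is $y^{d/2}$.

The first $S$-equivariant Pontryagin class of the normal bundle of $A$ restricts on $F$ to an element of $H^4(F)\otimes 1$. Hence it is a multiple of $g^{4/d}$. By Lemma \ref{normal.lem}, it has the same nonzero value $\frac b2t^2$ on all components of $A^T\setminus F$. So $g^{4/d}$ has the value $x^2$ on all of them. The same argument applies to $B$, and Lemma \ref{sep.lem} finishes the proof of (a).

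(b) By (a) and Lemma \ref{sep.lem}, we have $C^T=X\sqcup Y$. If $d=4$, the same holds for $C^-$. The weights of $C$ normal to $X$ and $Y$ are $\pm(y-x)$. By Berger's theorem, every fixed point component of a finite subgroup of $T/K$ in $C$ meets $X\sqcup Y$. So the action is semifree. If $d=2$, then $\dim W=2\chi(W)-2$ for $W=X,Y,C$ by Lemma \ref{sep.lem}, as required.

Let $d=4$. Then $r=a/4$ and $s=b/4$ by (a), and $\dim Y\ge 2s-2$ by Lemma \ref{sep.lem}. Frankel's theorem, applied to $X$ and $Y$ in $C$ and in $C^-$, yields
$$b=(\dim C-\dim X)+(\dim C^--\dim X)\ge 2(\dim Y+2)\ge 4s=b.$$
Hence $\dim Y=2s-2$ and $\dim C=\dim C^-=\dim X+\dim Y+2$. By symmetry, $\dim X=2r-2$.

(c) We have $H^*_T(C)=H^*_{T/K}(C)[x]$. Define $h$ by $g|_C=x+h$ if $d=2$, and by $g|_C\in x^2+2xh+H^4_{T/K}(C)$ if $d=4$. Writing $y=x+(y-x)$, we see that $h$ has the value $0$ on $X$ and $y-x$ on $Y$. This defines $\xi$ and $\eta$. For $d=2$ we are done by Lemma \ref{sep.lem}.

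For $d=4$, recall that $g|_X\in H^*(X)[x]$ and $g|_Y\in H^*(Y)[y]$. Setting $y-x=0$ gives $g|_X\in x^2+2x\xi+H^4(X)$ and $g|_Y\in y^2+2y\eta+H^4(Y)$. By (b) and Lemma \ref{sep.lem}, the rings $H^*(X)$ and $H^*(Y)$ are generated in degree two. Since $g$ generates them over the fraction field, $\xi$ and $\eta$ are generators.
\end{proof}

\subsection{Finite isotropy groups}

\begin{prop}\label{finite.prop}
For $k\ge3$, the manifold $C$ is a component of the fixed point set of $\Z_k\subset K$ in $P$. Consequently:
\begin{enumerate}[(a)]
\item Up to sign, every weight of $A$ normal to $X$ is $x$ or $2x$.
\item For every odd prime $p$, the inclusions $X\to C\setminus Y$ and $Y\to C\setminus X$ induce isomorphisms in $\Fp$-homology.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\supset C$ be the component of $P^{\Z_k}$, and let $w=\dim U-\dim C$. Let $W\supset X$ and $W'\supset Y$ be the components of $A^{\Z_k}$ and $B^{\Z_k}$. The character $y+x$ is nontrivial on $\Z_k$. So Lemma \ref{normal.lem} gives $\dim W=\dim X+w$ and $\dim W'=\dim Y+w$. The submanifolds $W,W'\subset U$ are disjoint, because $A\cap B=F$ is a component of $A^{\Z_k}$ different from $W$. By Frankel's theorem,
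$$\dim X+\dim Y+2w<\dim U=\dim X+\dim Y+2+w.$$
Since $w$ is even, $w=0$. Thus $U=C$ and $W=X$ for all $k\geq 3$, which proves (a).

For (b), note that $C\setminus X$ is a component of $(P\setminus A)^{\Z_p}$, whose intersection with $B\setminus F$ is $Y$. Proposition \ref{compl.prop} and Smith theory give the claim for $Y\to C\setminus X$. The other inclusion is treated in the same way.
\end{proof}

Let $w_1$ and $w_2$ be the complex multiplicities of the weights $x$ and $2x$ of $A$ along $X$, and put $\kappa=\frac a2-r-w_2$. Counting dimensions, we get $w_1=\frac f2+1+\kappa$.

\begin{lem}\label{kappa.lem}
If $d=2$, then $\kappa=0$. If $d=4$, then $\kappa\in\{0,1\}$.
\end{lem}

\begin{proof}
Let $\sigma$ be the involution in $K\cap K^-$. The component of $A^\sigma$ through $X$ has dimension $a-2-2\kappa$ and is disjoint from $F$. So $\kappa\ge0$ by Frankel's theorem in $A$. By Lemma \ref{normal.lem}, the component $U$ of $P^\sigma$ through $X$ has dimension $a+b-2-2\kappa$. It contains $C$.

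If $d=4$, then $C$ and $C^-$ lie in $U$, and $C\cap C^-=X\sqcup Y$ is disconnected. By Theorem \ref{conn.thm}(b), $\dim U\ge\dim C+\dim C^-=a+b-4$. So $\kappa\le1$.

Let $d=2$. If $X_-$ does not exist, then $r=a/2$, so $\kappa\le0$. If $Y_-$ does not exist, then $\dim U\ge \dim Y+a=a+b-2$ by Lemma \ref{normal.lem}, and again $\kappa\le 0$. Suppose that both exist. By Lemma \ref{sep.lem}, $X$ and $Y_-$ lie in the same component of $P^{K^-}$, so $Y_-\subset U$. Hence $U$ contains the component $C'$ of $P^K$ through $Y_-$. This component is disjoint from $C$ and has fixed point set $X_-\sqcup Y_-$. Frankel's theorem gives
$$\dim U>\dim C+\dim C'=2\chi(C)+2\chi(C')-4=a+b-4,$$
so $\kappa=0$.
\end{proof}

\section{Integral cohomology of fixed point components}

\subsection{$K$-theory of semifree circle actions}

In this subsection there is no assumption on curvature.

\begin{thm}\label{kth.thm}
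Let $p$ be an odd prime. Let a circle $S$ act smoothly and semifreely on a closed oriented manifold $C$ of dimension $2(r+s-1)$, with fixed point set $X\sqcup Y$. Assume the following.
\begin{enumerate}[(i)]
\item $H^*(X)=\Q[\xi]/(\xi^r)$ and $H^*(Y)=\Q[\eta]/(\eta^s)$, with $\xi$ and $\eta$ of degree two.
\item Some $h\in H^2_S(C)$ restricts to $\xi$ on $X$ and to $\eta+t$ on $Y$.
\item $X\to C\setminus Y$ and $Y\to C\setminus X$ induce isomorphisms in $\Fp$-homology.
\end{enumerate}
Then the rational number $v=\int_X\xi^{r-1}$ is a unit of $\Z_{(p)}$.
\end{thm}

\begin{proof}
We may assume $r\ge2$. For a finite complex $W$, let $R_W\subset H^{\rm even}(W)$ be the image of $K^0(W)\otimes\Z_{(p)}$ under the Chern character. It is a full $\Z_{(p)}$-lattice.

\smallskip
\emph{Step 1: $R_X$ has a basis of multiples of exponentials.}
Remove open invariant tubular neighbourhoods of $X$ and $Y$ from $C$, and let $Z$ be the quotient of the remainder by $S$. The boundary of $Z$ consists of the projective bundles $E_X\to X$ and $E_Y\to Y$ of the normal bundles, which have complex ranks $s$ and $r$. By (iii), excision and the Gysin sequence, the inclusions $E_X\to Z\leftarrow E_Y$ are $\Fp$-homology equivalences. So they induce isomorphisms in rational cohomology and in $K$-theory localized at $p$. Using them, we regard $H^*(X)$ and $H^*(Y)$ as subrings of $H^*(Z)$. By (ii), we have $\xi=\eta+t$ in $H^*(Z)$.

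The line bundle on $Z$ associated with the principal $S$-bundle has Chern character $e^t$. On $E_X$ and $E_Y$ it restricts to the tautological bundle or its dual. The projective bundle theorem \cite{at} therefore gives
\begin{equation}\label{two.eq}
R_Z=\bigoplus_{i\in I}R_Y\,e^{it}=\bigoplus_{j\in J}R_X\,e^{jt},
\end{equation}
where $I$ and $J$ are arbitrary sets of $r$, respectively $s$, consecutive integers. The corresponding decompositions of $H^*(Z)$ hold as well.

The classes $e^{i\xi}$, $1\le i\le r$, form a basis of $H^*(X)$. Suppose that $\sum_{i=1}^rc_ie^{i\xi}\in R_X$, with $c_i\in\Q$. In $R_Z$ this element equals $\sum (c_ie^{i\eta})e^{it}$. So $c_ie^{i\eta}\in R_Y$ for each $i$, by the first decomposition in \eqref{two.eq}. Now $c_ie^{i\eta}=(c_ie^{i\xi})e^{-it}$. The second decomposition, with $-i\in J$, shows that $c_ie^{i\xi}\in R_X$. Hence
\begin{equation}\label{graded.eq}
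R_X=\bigoplus_{i=1}^r\Z_{(p)}\,p^{\epsilon_i}e^{i\xi},
\end{equation}
where $\epsilon_i$ is the least integer with $p^{\epsilon_i}e^{i\xi}\in R_X$. Looking at degree zero, we see that $\epsilon_i\ge0$.

\smallskip
\emph{Step 2: Adams operations.}
The operation $\psi^i$ preserves $R_X$ and acts on $H^{2j}(X)$ as multiplication by $i^j$. It sends $e^\xi$ to $e^{i\xi}$, so $\epsilon_i\le\epsilon_1$. If $p\nmid i$, its determinant is a unit, so it is an automorphism of $R_X$. Thus
\begin{equation}\label{adams.eq}
\epsilon_i\le\epsilon_1\ \text{ for all } i,\qquad \epsilon_i=\epsilon_1\ \text{ if } p\nmid i.
\end{equation}

\smallskip
\emph{Step 3: Poincar\'e duality.}
The manifold $X$ is oriented, since its normal bundle is complex. On each tangent space, the symbol of the signature operator is $\pm2^{r-1}$ times the Bott generator \cite[Section 7]{abp}. So it is an orientation of $X$ for $K$-theory localized at $p$. Up to sign and a power of $2$, the associated push-forward to a point is
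$$\lambda(\varphi)=\int_X\varphi\cdot\mathcal L,\qquad \varphi\in R_X,$$
for a class $\mathcal L\in H^*(X)$ with constant term $1$. By Poincar\'e duality \cite[Part III, Section 10]{ad} and the universal coefficient theorem for $K$-theory \cite{yo}, the form $(\varphi,\varphi')\mapsto\lambda(\varphi\varphi')$ on $R_X$ is $\Z_{(p)}$-valued and unimodular.

Write $v$ as $p^{-\mu}$ times a unit. In the basis $e^\xi(e^\xi-1)^j$, $0\le j<r$, the Gram matrix of the form is antitriangular, with all antidiagonal entries equal to $v$. The change of basis to $e^\xi,\dots,e^{r\xi}$ is unitriangular. By \eqref{graded.eq} and unimodularity,
\begin{equation}\label{disc.eq}
2(\epsilon_1+\dots+\epsilon_r)=r\mu .
\end{equation}
In particular $\mu\ge0$.

\smallskip
\emph{Step 4: conclusion.}
Pulling back the Bott class under a map $X\to S^{2r-2}$ of degree one, we find that $R_X$ contains
$$u=v^{-1}\xi^{r-1}=v^{-1}e^\xi(e^\xi-1)^{r-1}.$$
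Since $\lambda(u)=1$, we have $u\notin pR_X$. The coordinates of $u$ in the basis $e^{i\xi}$ are divisible by $p^\mu$. So $\epsilon_i\ge\mu$ for some $i$, and $\epsilon_1\ge\mu$ by \eqref{adams.eq}. At least $2r/3$ of the integers $1,\dots,r$ are prime to $p$. Hence \eqref{adams.eq} and \eqref{disc.eq} give $r\mu\ge\frac43r\mu$, that is, $\mu=0$.
\end{proof}

\begin{ex}\label{two.ex}
Theorem \ref{kth.thm} is false for $p=2$. Write $\CP^2\#\overline{\CP}{}^2$ as the projective bundle of a complex plane bundle $V\to S^2$. In terms of the standard classes $\alpha,\beta$, we can arrange that $t=\alpha$ and that a generator of $H^2(S^2;\Z)$ pulls back to $\alpha-\beta$. There is a diffeomorphism fixing $\alpha$ and sending $\beta$ to $-\beta$. It lifts to an equivariant automorphism of the sphere bundle of $V$, along which we glue two copies of the disc bundle. Conditions (i)--(iii) then hold with $\xi=\frac12(\alpha-\beta)$ and $\eta=-\frac12(\alpha+\beta)$, but $v=\pm\frac12$.
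\end{ex}

\subsection{The main results}

We begin with spheres. The use of Berger's theorem to control the fixed point sets of $\Z_p$ is taken from \cite[Section 3.3]{kww}, where the case of rank five is proved.

\begin{thm}\label{sphere.thm}
Let a torus of rank three act effectively on an admissible manifold, and let $F$ be a fixed point component of dimension $f>0$. If $b_4(F)=0$, or if $F$ is a rational homology sphere, then $F$ is homeomorphic to $S^f$.
\end{thm}

\begin{proof}
Since $F$ is simply connected, by the theorems of Smale and Freedman it suffices to show that $F$ is an integral homology sphere. This is clear for $f\le4$, so let $f\ge6$. Then $b_4(F)=0$.

By Theorem \ref{split.thm}, $F$ lies in an admissible manifold $P$ with an action of a two-torus that is split at $F$, with weights $x,y$. Let $A$ and $B$ be the fixed point components of $\ker x$ and $\ker y$ containing $F$, labelled so that $\dim A\le\dim B$. Then $(P;A,B)$ is a transverse triple for $S=\ker y$, and $A^S=F$ by Proposition \ref{per.prop}. For any prime $p$, each component of $A^{\Z_p}$ contains an $S$-fixed point by Berger's theorem. Hence $A^{\Z_p}=F$. Lemma \ref{other.lem} gives $H^i(F;\Fp)=0$ for $0<i<f$.
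\end{proof}

Now we state the main theorem of this article. Its rational version is \cite[Theorem A]{kww}.

\begin{thm}\label{main.thm}
Let a torus of rank five act effectively by isometries on a closed, simply connected, even-dimensional manifold of positive sectional curvature. Let $F$ be a fixed point component of dimension $f>0$. Then either $F$ is homeomorphic to $S^f$, or $f=dm$ with $d\in\{2,4\}$ and $m\ge2$, and there is a class $g_0\in H^d(F;\Zh)$ with the following properties.
\begin{enumerate}[(a)]
\item $H^*(F;\Zh)=\Zh[g_0]/(g_0^{m+1})$.
\item The total rational Pontryagin class of $F$ is $(1+g_0^2)^{m+1}$ if $d=2$, and $(1+g_0)^{2m+2}(1+4g_0)^{-1}$ if $d=4$.
\item If $\chi(F)=m+1$ is odd, then $H^*(F;\Z)=\Z[g_0]/(g_0^{m+1})$. If moreover $d=2$, then $F$ is homotopy equivalent to $\CP^m$.
\end{enumerate}
\end{thm}

\begin{proof}
A generic subtorus of rank three has the same fixed point set as the whole torus. So Theorem \ref{sphere.thm} disposes of rational spheres. By Theorem \ref{kww.thm}(c) we may assume that we are in the situation of Section 2. We normalize $g_0$ as in Proposition \ref{data.prop}.

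\smallskip
\emph{Step 1: $\int_Fg_0^m$ is a unit of $\Zh$.}
By Propositions \ref{data.prop} and \ref{finite.prop}(b), Theorem \ref{kth.thm} applies to the action of $T/K$ on $C$, for every odd prime. Hence $v=\int_X\xi^{r-1}$ is a unit of $\Zh$. Put $r_-=\chi(X_-)$ if $X_-$ exists, and $r_-=0$ otherwise. In $H^*_S(A)$ consider
$$\omega=g^m(g-t)^{r-1}(g+t)^{r_-}\quad(d=2),\qquad \omega=g^m(g-t^2)^{r-1}\quad(d=4).$$
It has degree $\dim A-d$, so $\int_A\omega=0$. It vanishes on $X_-$. Its restriction to $F$ is $\pm g_0^m$ times a power of $t$. Its restriction to $X$ is $\xi^{r-1}$ times a power of $2$ and a power of $t$, by Proposition \ref{data.prop}(c). Both restrictions have top degree, so in the integration formula we may replace the Euler classes by the products of the weights. These weights are $1$ along $F$, and $1$ or $2$ along $X$ by Proposition \ref{finite.prop}(a). Therefore $\int_Fg_0^m=\pm2^lv$ for some $l\in\Z$.

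\smallskip
\emph{Step 2: proof of (a).}
A point $q\in X$ defines a section $BS\to A_{hS}$. Since $F\times BS\to A_{hS}$ is $f$-connected, the restriction of this section to the $f$-skeleton $\CP^{f/2}$ is homotopic to a map into $F\times BS$. The second component of this map is homotopic to the inclusion. Call the first component
$$j:\CP^{f/2}\to F.$$
As $g$ has the value $t^{d/2}$ at $q$, we get $j^*g_0=t^{d/2}$. Hence $\deg j\cdot\int_Fg_0^m=1$. By Step 1, the integer $\deg j$ is a power of $2$, up to sign.

Let $\Lambda\subset\Q$ be a subring in which $\deg j$ is invertible. Since $j_!j^*=\deg j$, the map $j^*$ embeds $H^*(F;\Lambda)$ as a graded direct summand of $\Lambda[t]/(t^{f/2+1})$. Comparing ranks, we see that the image is the subring generated by $t^{d/2}$. Thus
\begin{equation}\label{ring.eq}
H^*(F;\Lambda)=\Lambda[g_0]/(g_0^{m+1}).
\end{equation}
For $\Lambda=\Zh$ this is (a).

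\smallskip
\emph{Step 3: Pontryagin classes.}
Let $V$ be the normal bundle of $F$ in $A$, with the complex structure for which its weight is $x$. Let $\ell$ be the line bundle on $\CP^{f/2}$ with first Chern class $t$. Pulling back the equivariant tangent bundle of $A$ under the two homotopic maps of Step 2 gives an isomorphism of real vector bundles
\begin{equation}\label{tangent.eq}
j^*TF\oplus(j^*V\otimes\ell)\cong\mathbb R^{2r-2}\oplus\ell^{\oplus w_1}\oplus(\ell^{\otimes2})^{\oplus w_2}.
\end{equation}

To compute $j^*V$, we repeat the construction of Step 2 with the circle $\ker x$, acting on $B$ through $y$, and with a point of $Y$. The resulting map $\CP^{f/2}\to F$ also sends $g_0$ to $t^{d/2}$, so it agrees with $j$ on rational cohomology. The normal bundle of $B$ in $P$ is an equivariant complex bundle. It restricts on $F$ to $V$, with trivial action of $\ker x$. Along $Y$ it has the weights $x-y$ and $x+y$, with multiplicities $r$ and $\frac a2-r$. Therefore
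$$j^*\ch(V)=re^{-t}+(\tfrac a2-r)e^{t}.$$
So $j^*V\otimes\ell$ has total Pontryagin class $(1+4t^2)^{a/2-r}$. Now \eqref{tangent.eq} yields
\begin{equation}\label{pont.eq}
j^*p(F)=(1+t^2)^{f/2+1+\kappa}(1+4t^2)^{-\kappa}.
\end{equation}

\smallskip
\emph{Step 4: proof of (b) and (c).}
By \eqref{pont.eq} and the signature theorem, $\deg j\cdot\sign(F)$ is the coefficient of $t^{f/2}$ in
$$\Big(\frac{t}{\tanh t}\Big)^{f/2+1+\kappa}\Big(\frac{\tanh 2t}{2t}\Big)^{\kappa}=\Big(\frac{t}{\tanh t}\Big)^{f/2+1}(1+\tanh^2t)^{-\kappa}.$$
We write this coefficient as a residue and substitute $\rho=\tanh t$. The result is
\begin{equation}\label{sign.eq}
\deg j\cdot\sign(F)=\text{the coefficient of $\rho^{f/2}$ in }\ \frac1{(1-\rho^2)(1+\rho^2)^{\kappa}}.
\end{equation}
If $m$ is even, this coefficient is $1$ in each of the cases allowed by Lemma \ref{kappa.lem}. Hence $\deg j=\pm1$, and \eqref{ring.eq} holds with $\Lambda=\Z$. If also $d=2$, then $j$ is a homology equivalence of simply connected manifolds, hence a homotopy equivalence. This proves (c).

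For $d=2$, assertion (b) is \eqref{pont.eq} with $\kappa=0$. For $d=4$ we have to exclude $\kappa=0$. If $m$ is odd, then $\sign(F)=0$, whereas $\kappa=0$ would make the right-hand side of \eqref{sign.eq} equal to $1$. If $m$ is even, then $F$ is spin by (c), so $p_1(F)=(2m+1-3\kappa)g_0$ is divisible by $2$ in $H^4(F;\Z)$. In both cases $\kappa=1$.
\end{proof}

Note that the degree of $j$ measures exactly what is left open for odd $m$: the integral statement \eqref{ring.eq} holds whenever $\deg j$ is odd. Example \ref{two.ex} shows that Theorem \ref{kth.thm} cannot supply this.

\section{Actions with connected isotropy groups}

Suppose that a torus of rank nine acts effectively on an admissible manifold $M$, with connected isotropy groups near some fixed point. Then $M$ is a rational sphere or projective space \cite[Theorem A]{kww2}. At the cost of four more circles, Theorem \ref{main.thm} sharpens this conclusion. We need the following case of \cite[Theorem C]{kww2}: for a faithful real representation $V$ of a torus of rank nine with connected isotropy groups, some circle subgroup has a fixed subspace of codimension at most $\frac14\dim V$.

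\begin{thm}\label{global.thm}
Let a torus $T$ of rank thirteen act effectively on an admissible manifold $M$ of dimension $n$. Assume that all isotropy groups near some fixed point are connected. Then $M$ is homeomorphic to $S^n$, or has the $\Zh$-cohomology ring of $\CP^{n/2}$ or $\HP^{n/4}$.
\end{thm}

\begin{proof}
Let $q$ be the fixed point. The isotropy groups of $T_qM$ are exactly the common kernels of sets of weights, so all such kernels are connected. We construct a chain $M=M_0\supset M_1\supset\cdots$, in which $M_i$ is the fixed point component through $q$ of a subtorus $T_i$, and $T_i$ is the kernel of the action on $M_i$.

Suppose that $T_i$ has rank at most four. Then $T/T_i$ has rank at least nine, and acts faithfully on $T_qM_i$. The common kernel of a suitable set of its weights is a torus of rank nine, which acts on $T_qM_i$ with connected isotropy groups. By the result just quoted, some circle has a fixed point component $M_{i+1}\subsetneq M_i$ through $q$, of codimension at most $\frac14\dim M_i$. The rank of $T_{i+1}$ exceeds that of $T_i$. We stop when the rank is at least five. The last $M_i$ has positive dimension, and is a fixed point component of a generic subtorus of rank five in $T_i$. So Theorem \ref{main.thm} applies to it.

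It remains to climb back up the chain. Let $N=M_{i+1}$, $N'=M_i$ and $n'=\dim N'$. By Theorem \ref{conn.thm}(c), the inclusion $N\to N'$ induces isomorphisms on homology and cohomology in degrees $\le n'/2$. If $N$ is a homotopy sphere, then so is $N'$, by Poincar\'e duality.

Otherwise $H^*(N;\Zh)=\Zh[g]/(g^{m+1})$ with $m\ge2$, and $g$ extends to $N'$. The Poincar\'e dual $\theta$ of $N$ has degree at most $n'/4$, so it is a multiple of a power of $g$. Since $\theta g^m$ generates $H^{n'}(N';\Zh)$, so does a power of $g$. By Poincar\'e duality, $H^*(N';\Zh)$ is then free of rank one in each degree from $0$ to $n'$ divisible by $\deg g$, and zero in all other degrees. Each nonzero power of $g$ divides a generator of the top group, so it is itself a generator. Thus $N'$ has the required ring.

The theorem follows by descending induction on $i$ and the generalized Poincar\'e theorem.
\end{proof}

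\end{document}
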